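\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{conjecture}{Conjecture}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\E}{\mathbf{E}}
\renewcommand{\P}{\operatorname{\mathbf{P}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Poi}{Poisson}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hs}[2]{\langle #1,#2\rangle_{\mathrm{HS}}}
\newcommand{\mixed}[1]{\lVert #1\rVert_{*,s}}
\newcommand{\Bhat}{\widehat B}
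\newcommand{\bhat}{\hat\beta}

\title{Optimal error rates and the quadratic computational barrier\\ for convex lifted sparse phase retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sharpen the guarantee of McRae, Romberg, and Davenport for sparse phase retrieval with an atomic regularizer, and we study whether any efficient algorithm can match it. With a Huber loss, the convex program attains the minimax error $\sigma\sqrt{s\log(ep/s)/n}$ for every $n\gtrsim s\log(ep/s)$, with exponentially high probability, even if the noise has only a finite variance. For Poisson observations this gives the minimax rate at every signal strength. We then show that, under the $k$-partite planted clique conjecture, no polynomial-time estimator correlates with the signal when $n\ll\sigma^2s^2/\log^8s$. This holds for Gaussian measurements and Gaussian noise of level $\sigma\gg\log^4s$. Earlier reductions needed $n\gg s^6$, and hence $\sigma\gg s^2$. The main new tool is an efficient map that reverses the sign of an unknown spike in a Gaussian covariance, using fewer samples than the dimension.
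\end{abstract}

\section{Introduction}
\subsection{Sparsity, noise, and computation}
Suppose we want to estimate an $s$-sparse vector $\beta^*\in\R^p$ from the observations
\[
y_i=\ip{x_i}{\beta^*}^2+\xi_i,\qquad i=1,\dots,n,
\]
where the $x_i$ are random measurement vectors and the $\xi_i$ are zero-mean noise. In terms of $B^*=\beta^*\otimes\beta^*$ and $X_i=x_i\otimes x_i$, this is the linear model $y_i=\hs{X_i}{B^*}+\xi_i$. McRae, Romberg, and Davenport \cite[Theorem 1]{MRD} showed that least squares with a suitable atomic regularizer satisfies\footnote{The symbols $\lesssim$, $\gtrsim$, and $\approx$ hide constant factors, and $a\ll b$ means $a/b\to0$. We write $\norm{\cdot}$ and $\norm{\cdot}_*$ for the operator and nuclear norms, and TV for total variation distance.}
\begin{equation}\label{eq:old}
\norm{\Bhat-B^*}_*\lesssim\sigma\sqrt{\frac{s\log(ep/s)}{n}}+\frac{M}{n^{1-c}}\Big(s\log\frac{ep}{s}\Big)^{\eta+1}
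\end{equation}
when $n\gtrsim s\log(ep/s)$. Here $\sigma^2$ is a variance parameter, $M$ and $\eta$ control the growth of all the moments of the noise, and $c\approx1/(s\log(ep/s))$.

This falls short of sparse linear regression in two ways. First, the optimal term in \eqref{eq:old} dominates only when $n$ exceeds roughly $s^2$ for Gaussian noise or $s^3$ for Poisson noise, and heavy tails are excluded. Second, no efficient way to solve the program is known. The authors of \cite{MRD} suspect that there is none, and they ask whether any practical algorithm has sample complexity linear in $s$.

We make two contributions.
\begin{itemize}
\item We remove the second term of \eqref{eq:old} together with the conditions on higher moments (Theorem~\ref{thm:upper}). The only change to the positive semidefinite (PSD) program of \cite{MRD} is a Huber loss. If the noise has four moments, the squared loss also attains the optimal rate.
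\item Under a planted clique conjecture, we show that efficient algorithms need $\sigma^2s^2$ samples, up to logarithms, once the noise level is at least polylogarithmic (Theorem~\ref{thm:lower}). In particular, the convex programs are intractable, and no efficient algorithm has sample complexity $s^{2-\epsilon}\operatorname{poly}(1+\sigma,\log p)$. The noiseless case remains open.
\end{itemize}

\subsection{Earlier work on error rates}
For sub-Gaussian noise, Lecu\'e and Mendelson \cite{LM} proved minimax lower bounds and matched them, up to a logarithm, with nonconvex least squares. Chen and Ng \cite{CN} obtained slower rates for symmetric heavy-tailed noise, and Dirksen et al.\ \cite{DKRS} analyzed a spectral method for weak signals under Poisson noise.

The closest work is that of Huang, Li, and Needell \cite{HLN}, who study least squares for dense complex signals and also consider the sparse case. They report the rate $\norm{\xi}_{L_q}\sqrt{p/n}$ for noise with $q>2$ moments. For Poisson noise they obtain the optimal error $\sqrt{p/n}$ in $\beta^*$ when $\norm{\beta^*}_2\gtrsim1$. For weaker signals their bounds are $\norm{\beta^*}_2^{1/4}(p/n)^{1/4}$ and $\norm{\beta^*}_2^{-1/2}\sqrt{p/n}$. In the real case, our result reaches $q=2$ with exponential confidence and closes the Poisson gap, for every sparsity level. Our choice of Huber threshold comes from adaptive Huber regression \cite{SZF}.

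\subsection{Earlier work on computational limits}
Take $\norm{\beta^*}_2=1$ and Gaussian noise of variance $\sigma^2$. The efficient algorithm of Cai, Li, and Ma \cite{CLM} succeeds when $n\gtrsim(1+\sigma)^2s^2\log(np)$, and they conjectured that the factor $s^2$ is unavoidable. There is evidence for this from restricted classes of algorithms, such as low-degree polynomials \cite{AV}.

For general algorithms, Brennan and Bresler \cite{BB} reduced a bipartite variant of planted clique to mixtures of sparse linear regressions, which gives phase retrieval with the noise inside the absolute value. Lou, Bresler, and Pananjady \cite{LBP} transferred this to additive Gaussian noise. Both results assume $s\ll n^{1/6}$, and the rest of the conjectured hard region is marked as open in \cite{LBP}. The restriction is substantial. Together with $n\ll\sigma^2s^2$, it forces $\sigma\gg s^2$. These results therefore say nothing about $n\le s^2$, and they are consistent with an efficient algorithm that uses $s(1+\sigma)^3\log p$ samples.

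The restriction comes from one step, in which an inverse Wishart matrix is used to generate Gaussian samples with a negative covariance spike. We keep the overall plan of \cite{BB,LBP} and replace that step.

\section{Key tools: An atomic regularizer and a spike reversal}
Write $\abs{u}_s=\norm{u}_2+\norm{u}_1/\sqrt s$. The mixed atomic norm of \cite{MRD} and its PSD counterpart are
\begin{align*}
\mixed{A}&=\inf\Big\{\sum_k\abs{u_k}_s\abs{w_k}_s: A=\sum_k u_k\otimes w_k\Big\},\\
\Theta_s(B)&=\inf\Big\{\sum_k\abs{u_k}_s^2: B=\sum_k u_k\otimes u_k\Big\},\qquad B\succeq0.
\end{align*}
Both are convex. We regularize with $\Theta_s$ and use the following analog of \cite[Lemma 1]{MRD}, which is proved in Appendix~\ref{app:reg}.

\begin{lemma}[Growth of the regularizer]\label{lem:cone}
If $\beta^*$ is $s$-sparse, $B\succeq0$, and $H=B-B^*$, then
\[
\Theta_s(B)-\Theta_s(B^*)\ge\tfrac12\mixed{H}-14\norm{H}_*.
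\]
\end{lemma}

To motivate the second tool, consider the law of $x_i$ given $y_i$. Its variance in the direction $\beta^*$ is above one when $y_i$ is large and below one when $y_i$ is small. A planted clique readily gives directions of increased variance. To simulate phase retrieval, we must also decrease the variance in a direction that we do not know.

\begin{lemma}[Spike reversal]\label{lem:reverse}
There are absolute constants $\theta_0,c,C>0$ and a randomized polynomial-time algorithm with the following property. Let $m\ge4$, $0<\theta\le\theta_0$, and $\kappa=\theta/15$, and let $v\in\R^{2m}$ be any unit vector. Given $\theta$ and $m$ independent samples from $\N(0,I+\theta\,v\otimes v)$, the algorithm returns $m$ vectors whose joint law is within TV distance $C\theta^2+Ce^{-cm}$ of that of $m$ independent samples from $\N(0,(I+\kappa\,v\otimes v)^{-1})$.
\end{lemma}

The idea is that the span of the input is tilted toward $v$, so its orthogonal complement is tilted away from $v$. By mixing bases of the two spaces, we can build an orthonormal frame with a prescribed tilt in each of its vectors. The Gram matrix of the desired output has a law that does not depend on $v$, so we can sample it first and then choose the tilts that it requires. The proof is in Appendix~\ref{app:reverse}.

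\section{Theoretical guarantees and computational limitations}
\subsection{Optimal error rates}
We observe $n$ i.i.d.\ copies of a pair $(x,y)$ and set $\xi=y-\ip{x}{\beta^*}^2$. The assumption on $x$ is the same as in \cite{MRD}.

\begin{assumption}[Sub-Gaussian measurements]\label{as:x}
The coordinates of $x$ are i.i.d., with mean $0$, variance $1$, fourth moment $\mu_4>1$, and sub-Gaussian norm at most $K$.
\end{assumption}

\begin{assumption}[Finite-variance noise]\label{as:noise}
We have $\E[\xi\mid x]=0$ and $\norm{\E[\xi^2\mid x]}_{L_2}\le\sigma^2$, where $\sigma>0$.
\end{assumption}

Constants in the upper bounds may depend on $K$ and $\mu_4$. For independent additive noise we can take $\sigma^2=\operatorname{var}(\xi)$. For $y\sim\Poi(\ip{x}{\beta^*}^2)$ we can take $\sigma\approx\norm{\beta^*}_2$. These are the two examples treated in \cite{MRD}. The variance parameter used there, $\sup_{\norm{u}_2=1}\E\xi^2\ip{x}{u}^4$, can be smaller than ours in general, but the two agree up to constants in both examples.

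Let $\ell_\tau$ be the Huber loss, equal to $t^2/2$ for $\abs t\le\tau$ and to $\tau\abs t-\tau^2/2$ otherwise. Thus $\ell_\infty$ is the squared loss. Our estimator solves
\begin{equation}\label{eq:program}
\min_{B\succeq0}\ F_\tau(B),\qquad F_\tau(B)=\frac1n\sum_{i=1}^n\ell_\tau(y_i-\hs{X_i}{B})+\lambda\Theta_s(B).
\end{equation}

\begin{theorem}\label{thm:upper}
Let Assumptions~\ref{as:x} and~\ref{as:noise} hold, and let $\beta^*$ be $s$-sparse. Fix $d\ge s\log(ep/s)$, suppose $n\ge C_0d$, and set
\[
\lambda=C_1\sigma\sqrt{d/n},\qquad\tau=\sigma\sqrt{n/d},
\]
where $C_0,C_1$ are suitable constants. With probability at least $1-3e^{-d}$, both of the following hold.
\begin{enumerate}
\item[(a)] Every $\Bhat\succeq0$ with $F_\tau(\Bhat)\le F_\tau(B^*)$, and so every solution of \eqref{eq:program}, satisfies
\[
\norm{\Bhat-B^*}_*\lesssim\sigma\sqrt{d/n}.
\]
\item[(b)] Every $\Bhat\succeq0$ with $F_\infty(\Bhat)\le F_\infty(B^*)$ satisfies
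\[
\norm{\Bhat-B^*}_*\lesssim\sigma\sqrt{d/n}\,\Big(1+\frac1n\sum_{i=1}^n\frac{\xi_i^4}{\sigma^4}\Big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $d=s\log(ep/s)$, the failure probability is $3e^{-s}(s/p)^s$, of the same order as in \cite{MRD}. The rate in (a) is then minimax optimal already for Gaussian noise; see \cite{LM} or Appendix~\ref{app:poisson}. Part (b) applies to the unmodified PSD program of \cite[Section 3.3]{MRD}.
\end{remark}

\begin{remark}\label{rem:dense}
When $s=p$, we have $\mixed H\le4\norm H_*$, so Lemma~\ref{lem:cone} holds with $\Theta_s$ replaced by zero. The theorem then holds without the regularizer, and \eqref{eq:program} becomes a tractable semidefinite program.
\end{remark}

Let $\bhat\otimes\bhat$ be a best rank-one approximation of $\Bhat$, and write $\dist(\bhat,\beta^*)=\min_\pm\norm{\bhat\pm\beta^*}_2$. The next result is proved in Appendix~\ref{app:poisson}.

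\begin{corollary}[Poisson observations]\label{cor:poisson}
Let $y\sim\Poi(\ip{x}{\beta^*}^2)$ under Assumption~\ref{as:x}, and let $n\gtrsim d\ge s\log(ep/s)$. Compute the mean $\bar y$ of half of the observations, and solve \eqref{eq:program} on the other half with $\sigma^2=C(\bar y+d/n)$. For every $s$-sparse $\beta^*$, with probability at least $1-7e^{-d}$,
\[
\dist(\bhat,\beta^*)\lesssim\sqrt{d/n}.
\]
Conversely, let $x$ be Gaussian, $s\ge2$, $p\ge C$, and $r>0$. For any estimator there is an $s$-sparse $\beta^*$ of norm $r$ for which $\dist(\bhat,\beta^*)\gtrsim\min\{r,\sqrt{s\log(ep/s)/n}\}$ with probability at least $1/2$.
\end{corollary}

The zero estimator has error $r$, so this determines the minimax rate at every signal strength.

\subsection{Computational limitations}
We use either of two conjectures from \cite{BB}. The \emph{advantage} of a test is the difference between its acceptance probabilities under the alternative and under the null.\footnote{As is customary for these reductions, we treat real arithmetic, matrix factorizations, scalar root finding, and Gaussian sampling as exact. Algorithms are given the problem parameters.}

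\begin{conjecture}[$k$-partite planted clique]\label{conj:pc}
Divide $kb$ vertices into $k$ known groups of size $b$. Under the null, the edges are independent fair coin flips. Under the alternative, one uniformly random vertex from each group is chosen, and these vertices are joined into a clique. If $k\ll b$, every randomized polynomial-time test has advantage $o(1)$.
\end{conjecture}

The condition $k\ll b$ says that the clique is smaller than the square root of the number of vertices. The bipartite version below is the assumption behind the phase retrieval results of \cite{BB,LBP}.

\begin{conjecture}[$k$-part bipartite planted clique]\label{conj:bpc}
Divide the rows of a $kb\times q$ matrix into $k$ known groups of size $b$. Under the null, the entries are independent uniform signs. Under the alternative, one uniformly random row from each group is set to $+1$ on a common uniformly random set $S$ of $s$ columns. If $k\ll b$, $s^2\ll q$, and $kb$ and $q$ are polynomially related, every randomized polynomial-time test has advantage $o(1)$.
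\end{conjecture}

\begin{theorem}\label{thm:lower}
Let $s\to\infty$, and let $n,p,\sigma$ be bounded by a polynomial in $s$, with
\[
\sigma\gg\log^4s,\qquad n\ll\frac{\sigma^2s^2}{\log^8s}.
\]
Suppose that either Conjecture~\ref{conj:pc} holds and $p\ge\sigma s^2$, or Conjecture~\ref{conj:bpc} holds and $p\gg s^2$. Let $\beta^*=\mathbf 1_S/\sqrt s$ for a uniformly random set $S$ of $s$ coordinates, and let $x_i\sim\N(0,I_p)$ and $\xi_i\sim\N(0,\sigma^2)$ be independent. Then every randomized polynomial-time estimator $\bhat$ with $\norm{\bhat}_2=1$ satisfies
\[
\ip{\bhat}{\beta^*}\to0\quad\text{in probability}.
\]
\end{theorem}

\begin{remark}
Take $p=s^3$ and $\sigma=\log^5s$. By Theorem~\ref{thm:upper}, the program \eqref{eq:program} is consistent, with either loss, once $n\gg s\log^{11}s$. By Theorem~\ref{thm:lower}, efficient estimators fail for all $n\le s^2$. Under Conjecture~\ref{conj:pc}, therefore, no polynomial-time algorithm solves \eqref{eq:program} in between, or even finds a feasible point whose objective is as small as that of $B^*$.
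\end{remark}

\begin{remark}
The threshold in Theorem~\ref{thm:lower} matches \cite{CLM} up to logarithms. If $s^2\gtrsim p$, we can apply the theorem with the smaller sparsity $\lfloor\sqrt p/\log p\rfloor$, and the result matches Remark~\ref{rem:dense}. So, under Conjecture~\ref{conj:bpc}, the polynomial-time sample complexity for $s$-sparse unit signals is $\sigma^2\min\{s^2,p\}$ up to logarithms, whenever $s\ge p^{\Omega(1)}$ and $\log^4p\ll\sigma\le p^{O(1)}$.
\end{remark}

\section{Proofs of the main results}
We derive both theorems here from lemmas that are proved in the appendices.

\subsection{Proof of the error bound}
Let $\norm{Z}^\circ$ be the maximum of $\ip{Zu}{w}$ over $s$-sparse unit vectors $u,w$. Sorting the entries of any vector $u$ by magnitude and cutting them into blocks of size $s$ writes $u$ as a sum of $s$-sparse vectors whose norms add up to at most $\abs u_s$. As in \cite{MRD}, it follows that
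\begin{equation}\label{eq:dual}
\abs{\hs{Z}{A}}\le\norm Z^\circ\mixed A.
\end{equation}
The next two lemmas use Assumption~\ref{as:x} and hold for every $d\ge s\log(ep/s)$. Their proofs are in Appendix~\ref{app:emp}.

\begin{lemma}[Bounded multipliers]\label{lem:emp}
Let $(x_i,\omega_i)$ be i.i.d.\ copies of $(x,\omega)$, where $\abs\omega\le\tau$ and $\norm{\E[\omega^2\mid x]}_{L_2}\le\sigma^2$ for some $\tau,\sigma>0$. With probability at least $1-e^{-d}$, the matrix $Z=\frac1n\sum_i\omega_iX_i$ satisfies $\norm{Z-\E Z}^\circ\lesssim\sigma\sqrt{d/n}+\tau d/n$.
\end{lemma}

\begin{lemma}[Many large measurements]\label{lem:ball}
There is a constant $c_0>0$ such that, if $n\gtrsim d$, the following holds with probability at least $1-e^{-d}$. For every $H=B-B^*$ with $B\succeq0$ and $\mixed H\le60\norm H_*$, at least $c_0n$ indices satisfy $\abs{\hs{X_i}{H}}\ge c_0\norm H_*$.
\end{lemma}

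\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\psi=\ell_\tau'$, which clips its argument to $[-\tau,\tau]$, and let $Z=\frac1n\sum_i\psi(\xi_i)X_i$. Since $\E[\xi\mid x]=0$ and $\abs{\xi-\psi(\xi)}\le\xi^2/\tau$, Cauchy--Schwarz gives
\[
\norm{\E Z}^\circ\le\frac1\tau\sup_{\norm u_2=\norm w_2=1}\E\xi^2\abs{\ip xu\ip xw}\lesssim\frac{\sigma^2}{\tau}.
\]
Our choice of $\tau$ makes $\sigma^2/\tau=\tau d/n=\sigma\sqrt{d/n}$. By Lemma~\ref{lem:emp}, for large enough $C_1$ we have $\norm Z^\circ\le\lambda/4$ with probability at least $1-e^{-d}$.

Next, $\P(\abs\xi>\tau/2)\le4d/n$. For large enough $C_0$, Hoeffding's inequality shows that, with probability at least $1-e^{-d}$, at most $c_0n/2$ indices have $\abs{\xi_i}>\tau/2$. We work on these two events and that of Lemma~\ref{lem:ball}.

(a) Let $R=57\lambda/c_0^3$, and suppose that $\norm{\Bhat-B^*}_*\ge R$. By convexity, some $B$ on the segment from $B^*$ to $\Bhat$ has $F_\tau(B)\le F_\tau(B^*)$ and $\norm H_*=R$, where $H=B-B^*$. Put $a_i=\hs{X_i}{H}$ and
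\[
D_i=\ell_\tau(\xi_i-a_i)-\ell_\tau(\xi_i)+\psi(\xi_i)a_i\ge0.
\]
Then $\frac1n\sum_iD_i\le\hs ZH-\lambda(\Theta_s(B)-\Theta_s(B^*))$. By \eqref{eq:dual} and Lemma~\ref{lem:cone},
\begin{equation}\label{eq:basic}
\frac1n\sum_{i=1}^nD_i+\frac\lambda4\mixed H\le14\lambda R.
\end{equation}
In particular $\mixed H\le56R$, so at least $c_0n/2$ indices have both $\abs{a_i}\ge c_0R$ and $\abs{\xi_i}\le\tau/2$. Since $\lambda/\tau=C_1d/n$, we have $c_0R\le\tau/2$ for large enough $C_0$. For those indices,
\[
D_i\ge\tfrac12\min\{\abs{a_i},\tau/2\}^2\ge\tfrac12c_0^2R^2.
\]
Hence $\frac1n\sum_iD_i\ge c_0^3R^2/4>14\lambda R$, which contradicts \eqref{eq:basic}.

(b) Now let $H=\Bhat-B^*$, $a_i=\hs{X_i}{H}$, and $V=\frac1n\sum_i(\xi_i-\psi(\xi_i))^2$. We have
\[
\frac1n\sum_i\xi_ia_i\le\hs ZH+V+\frac1{4n}\sum_ia_i^2.
\]
Expanding $F_\infty(\Bhat)\le F_\infty(B^*)$ and arguing as above gives
\[
\frac1{4n}\sum_ia_i^2+\frac\lambda4\mixed H\le14\lambda\norm H_*+V.
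\]
If $V\le\lambda\norm H_*$, then Lemma~\ref{lem:ball} applies and yields $\norm H_*\le60\lambda/c_0^3$. Otherwise $\norm H_*<V/\lambda$. Finally, $V\le\frac1{n\tau^2}\sum_i\xi_i^4=\frac{\sigma^2d}{n}\cdot\frac1n\sum_i\xi_i^4/\sigma^4$.
\end{proof}

\subsection{Proof of the computational lower bound}
Besides Lemma~\ref{lem:reverse}, we need to move Gaussian noise from inside an absolute value to outside a square. Conversions of this kind are due to \cite{LBP}. Appendix~\ref{app:label} gives a short proof of the version we use.

\begin{lemma}[Squaring a Gaussian mean]\label{lem:label}
Let $J\ge2$ be an integer and $\delta=1/(8J^2)$. There is a randomized algorithm, running in time polynomial in $J$, with the following property. For every $\abs t\le1$, on input $\abs W$ with $W\sim\N(t,1)$, its output is within TV distance $C2^{-J}$ of $\N(\delta t^2,1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
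Write $L=\log s$. Constants may depend on the polynomial that bounds $n,p,\sigma$. Let $b$ be the largest power of two not exceeding $c_*\sigma s/L^4$, where $c_*\le1$ is a small constant fixed in Step 5. Let $q=2m$ be the largest even integer not exceeding $\min\{p,sb\}$, and let $k=s+1+\lceil2n/b\rceil$. The hypotheses give
\begin{equation}\label{eq:params}
s\ll b,\qquad n\ll b^2,\qquad k\ll b,\qquad s^2\ll q.
\end{equation}

Under Conjecture~\ref{conj:bpc}, we start from its $kb\times q$ sign matrix. Under Conjecture~\ref{conj:pc}, the condition $p\ge\sigma s^2$ gives $q=sb$. We then take a graph with $2k$ groups of size $b$ and form the signed adjacency matrix between the first $k$ groups and the next $s$ groups. In both cases the null matrix consists of independent signs. Under the alternative, one row in each group equals $+1$ on a set $S$ of $s$ columns, and the other entries are independent signs.

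Set the last group of rows aside. We transform the others into a phase retrieval instance. For the analysis, assume the alternative, condition on $S$ and on the planted rows, and let $v=\mathbf 1_S/\sqrt s$. Errors in TV add under composition, so at each step we may assume that the preceding steps were exact.

\paragraph{Step 1: Gaussian entries.} We use a rejection kernel \cite{MW,BBH}. Let $\mu=c_1/\sqrt L$ and $h(g)=\min\{1,\frac12e^{\mu g-\mu^2/2}\}$. For each entry, draw standard Gaussians $g$ until one is accepted, making at most $s$ attempts. Accept with probability $h(g)$ if the entry is $+1$ and $1-h(g)$ otherwise. With $\phi$ the standard Gaussian density,
\[
\int\abs{2h(g)\phi(g)-\phi(g-\mu)}\,dg\le e^{-c/\mu^2}.
\]
So, up to TV error $O(e^{-c/\mu^2}+e^{-cs})$, a planted entry becomes $\N(\mu,1)$ and a uniform sign becomes $\N(0,1)$. For small $c_1$, the total error is $o(1)$.

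\paragraph{Step 2: Spreading the signal.} Following \cite{BB}, multiply each group of rows by an orthogonal Hadamard matrix, whose entries are $\pm b^{-1/2}$. Then multiply each row by an independent sign. Each group had exactly one planted row, so the new rows are i.i.d.\ copies of $\varepsilon\mu\sqrt{s/b}\,v+z$. Here $\varepsilon$ is a uniform sign and $z\sim\N(0,I_q)$ is independent of it.

Let $T=C_2\sqrt L$. For each row $w$, draw $\omega\sim\abs{\N(0,1)}$ and $z'\sim\N(0,I_q)$. For large $C_2$, all the $\omega$ are at most $T$ with probability $1-o(1)$. Replace $w$ by $(\omega/T)w+\sqrt{1-\omega^2/T^2}\,z'$. Setting $A=\varepsilon\omega$, we now hold $(k-1)b\ge2n+q$ independent copies of
\[
(\abs A,\ x^+),\qquad x^+=\sqrt\theta\,Av+z,\qquad\theta=\frac{\mu^2s}{bT^2}\approx\frac{s}{bL^2},
\]
where $A\sim\N(0,1)$ and $z\sim\N(0,I_q)$ are independent.

\paragraph{Step 3: Reversing the spike.} Keep $n$ of these pairs. The remaining vectors $x^+$ are independent samples from $\N(0,I+\theta\,v\otimes v)$. Apply Lemma~\ref{lem:reverse} to $\lceil n/m\rceil$ disjoint batches of $m$ of them. This gives $n$ independent vectors
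\[
x^-\sim\N(0,I-\theta'v\otimes v),\qquad\theta'=\frac{\kappa}{1+\kappa}\approx\theta.
\]
The total error is $O((1+n/m)(\theta^2+e^{-cm}))$. It tends to zero by \eqref{eq:params}, because $n\theta^2/m\lesssim(n/b^2)(s^2/q)$.

\paragraph{Step 4: Isotropic measurements.} As in \cite{BB}, we let the two spikes cancel. Match each retained pair with one $x^-$, and set
\[
x=\frac{\sqrt{\theta'}\,x^++\sqrt\theta\,x^-}{\sqrt{\theta+\theta'}},\qquad\rho^2=\frac{\theta\theta'}{\theta+\theta'}.
\]
Given $A$, we have $x\sim\N(\rho Av,I-\rho^2v\otimes v)$. Hence $(A,x)$ is jointly Gaussian, with
\[
x\sim\N(0,I_q),\qquad A\mid x\sim\N(\rho\ip xv,1-\rho^2).
\]

\paragraph{Step 5: The observations.} Let $\nu=\rho/\sqrt{1-\rho^2}$, so that $\nu^2\approx\theta\ll L^{-2}$. With probability $1-o(1)$, all $n$ vectors satisfy $\nu\abs{\ip xv}\le1$. Condition on these vectors and apply Lemma~\ref{lem:label} to each $\abs A/\sqrt{1-\rho^2}$, with $J\approx L$ large enough that $n2^{-J}\to0$. Dividing the outputs by $\delta\nu^2$ gives observations with law $\N(\ip xv^2,\sigma_0^2)$, where
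\[
\sigma_0=\frac1{\delta\nu^2}\approx\frac{bL^4}{s}.
\]
The constants so far can be chosen independently of $c_*$, so we can fix $c_*$ to ensure $\sigma_0\le\sigma$. Add independent Gaussian noise to bring the variance to $\sigma^2$. Append $p-q$ independent standard Gaussian coordinates to each $x$, and apply a uniformly random permutation to the $p$ coordinates. The signal and data are now jointly within TV distance $o(1)$ of the model in the theorem.

\paragraph{Step 6: The test.} Run the estimator, undo the permutation, and let $u$ consist of the first $q$ coordinates of $\bhat$. Accept if some row $w$ of the group we set aside has $\abs{\ip wu}\ge s^{1/4}$. If an earlier step failed to produce an output, reject.

Under the null, these rows are independent of $u$, and $\norm u_2\le1$. By Hoeffding's inequality, the test accepts with probability at most $2be^{-\sqrt s/2}=o(1)$. Under the alternative, condition on $S$ and $u$. For the planted row of the last group, $\ip wu$ has mean $\sqrt s\ip vu$ and variance at most $1$. For each fixed $\epsilon>0$, Chebyshev's inequality thus shows that the advantage is at least
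\[
\P(\abs{\ip{\bhat}{\beta^*}}\ge\epsilon)-o(1).
\]
By \eqref{eq:params} and the relevant conjecture, the advantage tends to zero.
\end{proof}

\section{Conclusion}
With a Huber loss, the atomic regularizer of \cite{MRD} gives the minimax rate for sparse phase retrieval at every sample size $n\gtrsim s\log(ep/s)$, under a condition on the noise variance alone. Under partite planted clique conjectures, efficient algorithms cannot match it, and the known quadratic sample complexity is optimal up to logarithms.

Two questions remain. Our lower bound does not cover $\sigma\lesssim\log^4s$, so it does not exclude an algorithm that works only at constant or zero noise. In addition, Step 2 needs exactly one planted row in each group, and we do not know how to start from the ordinary planted clique conjecture instead.

\appendix
\section{Analysis of the regularizer}\label{app:reg}
\begin{proof}[Proof of Lemma~\ref{lem:cone}]
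Write $\beta^*=\norm{\beta^*}_2v$, where $v$ is a unit vector whose support $S$ has size at most $s$. Take any factorization $B=\sum_ku_k\otimes u_k$. Decompose $u_k=c_kv+h_k$ with $h_k\perp v$, and put
\[
t_k=\frac{\norm{(u_k)_{S^c}}_1}{\sqrt s},\qquad\Delta=\sum_k(2\abs{c_k}t_k+t_k^2).
\]

The vector $g=v+\sign(v)/\sqrt s$ satisfies $\norm g_2\le2$ and $\ip g{\beta^*}=\abs{\beta^*}_s$. Both $\abs{\ip g{u_k}}$ and $\abs{c_k}$ are at most $\abs{(u_k)_S}_s$, and $\abs{u_k}_s\ge\abs{(u_k)_S}_s+t_k$. Therefore
\begin{equation}\label{eq:reg}
\sum_k\abs{u_k}_s^2\ge\ip{Bg}{g}+\Delta=\abs{\beta^*}_s^2+\ip{Hg}{g}+\Delta\ge\Theta_s(B^*)-4\norm H_*+\Delta.
\end{equation}

Let $P=I-v\otimes v$ and $h=\sum_kc_kh_k=PHv$. Then
\[
H=\ip{Hv}{v}\,v\otimes v+v\otimes h+h\otimes v+\sum_kh_k\otimes h_k.
\]
Each of $\abs{\ip{Hv}{v}}$, $\norm h_2$, and $\sum_k\norm{h_k}_2^2=\tr(PH)$ is at most $\norm H_*$. Every vector $w$ satisfies $\abs w_s\le2\norm w_2+\norm{w_{S^c}}_1/\sqrt s$, and $h_k$ agrees with $u_k$ off $S$. It follows that
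\[
\mixed H\le4\norm H_*+4\Big(2\norm H_*+\sum_k\abs{c_k}t_k\Big)+8\norm H_*+2\sum_kt_k^2=20\norm H_*+2\Delta.
\]
Substitute this into \eqref{eq:reg} and take the infimum over factorizations.
\end{proof}

\section{Empirical process and small-ball bounds}\label{app:emp}
\begin{proof}[Proof of Lemma~\ref{lem:emp}]
Fix unit vectors $u,w$. The variable $Y=\ip xu\ip xw$ is sub-exponential, so for integers $j\ge2$,
\[
\E\abs{\omega Y}^j\le\tau^{j-2}\E\big[\E[\omega^2\mid x]\abs Y^j\big]\le\tau^{j-2}\sigma^2\norm{Y^j}_{L_2}\le j!\,C^j\sigma^2\tau^{j-2}.
\]
By Bernstein's inequality, $\abs{\ip{(Z-\E Z)u}{w}}\lesssim\sigma\sqrt{t/n}+\tau t/n$ with probability at least $1-2e^{-t}$. Choose a $1/4$-net of the unit sphere on each support of size $s$. Together these nets have at most $(9ep/s)^s$ points, and $\norm{Z-\E Z}^\circ$ is at most twice the maximum over pairs of net points. A union bound with $t=Cd$ completes the proof.
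\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ball}]
We use the small-ball method \cite{Men}. A matrix $B-B^*$ with $B\succeq0$ has at most one negative eigenvalue. By scaling, it suffices to consider the set $\mathcal H$ of symmetric $H$ with at most one negative eigenvalue, $\norm H_*=1$, and $\mixed H\le60$. For such $H$ we have $1\le\tr H+2\norm H_F$, and so
\[
\E\ip{Hx}{x}^2=(\tr H)^2+2\sum_{i\ne j}H_{ij}^2+(\mu_4-1)\sum_iH_{ii}^2\gtrsim1.
\]
The spectral decomposition of $H$ and the triangle inequality give $\norm{\ip{Hx}{x}}_{L_4}\lesssim1$. By the Paley--Zygmund inequality, there is $c_0>0$ such that $\P(\abs{\ip{Hx}{x}}\ge2c_0)\ge3c_0$ for all $H\in\mathcal H$.

Let $f(t)=\min\{1,(\abs t/c_0-1)_+\}$, and let $\varepsilon_i$ be independent signs. Symmetrization, contraction, and \eqref{eq:dual} give
\[
\E\sup_{H\in\mathcal H}\Big|\frac1n\sum_if(\hs{X_i}{H})-\E f(\ip{Hx}{x})\Big|\lesssim\E\Big\|\frac1n\sum_i\varepsilon_iX_i\Big\|^\circ\lesssim\sqrt{d/n}.
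\]
The last step integrates the tail bound of Lemma~\ref{lem:emp} with $\sigma=\tau=1$. For $n\gtrsim d$, the bounded differences inequality shows that the supremum is at most $2c_0$ with probability at least $1-e^{-d}$. On this event, $\frac1n\sum_if(\hs{X_i}{H})\ge c_0$ for all $H\in\mathcal H$. The claim follows because $f(t)\le\mathbf 1\{\abs t\ge c_0\}$.
\end{proof}

\section{Proof of the spike reversal lemma}\label{app:reverse}
We need two approximations whose errors are quadratic in the perturbation and do not grow with the dimension. The first uses the Gaussian envelope for the Bingham distribution due to Kent, Ganeiber, and Mardia \cite{KGM}.

\begin{lemma}\label{lem:bingham}
Let $\Lambda$ be a symmetric $q\times q$ matrix with $\tr\Lambda=q$ and $\norm{\Lambda-I}\le\gamma\le1/2$, and let $g\sim\N(0,\Lambda)$. Then $g/\norm g_2$ is within TV distance $C\gamma^2$ of the law on the unit sphere with density proportional to $\exp(-\frac q2\ip{\Lambda^{-1}w}{w})$.
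\end{lemma}
\begin{proof}
The density of $w=g/\norm g_2$ is proportional to $t^{-q/2}$, where $t=\ip{\Lambda^{-1}w}{w}$. Accept $w$ with probability $e^{-\varphi}$, where $\varphi=\frac q2(t-1-\log t)\ge0$. Conditioned on acceptance, $w$ has the stated law. The TV distance is therefore at most the rejection probability, which is at most $\E\varphi$.

Now $1/t=\ip{\Lambda u}{u}$, where $u=\Lambda^{-1/2}g/\norm{\Lambda^{-1/2}g}_2$ is uniform on the sphere. Since $\Lambda-I$ has trace zero,
\[
\E(1/t-1)^2=\frac{2\norm{\Lambda-I}_F^2}{q(q+2)}\le\frac{2\gamma^2}{q}.
\]
Finally, $t\in[2/3,2]$, so $\varphi\lesssim q(1/t-1)^2$.
\end{proof}

\begin{lemma}\label{lem:chi}
Let $h\sim\N(\mu,\Gamma)$ in $\R^m$, where $m\ge4$ and $\norm{\Gamma-I}\le1/2$. Put $\Delta=\E\norm h_2^2-m$. Then $\norm h_2^2$ is within TV distance $C\eta$ of $\chi_m^2$, where
\[
\eta=\frac{\abs\Delta}{\sqrt m}+\norm{\Gamma-I}^2+\frac{\norm\mu_2^2}{m}.
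\]
\end{lemma}
\begin{proof}
We may assume that $\eta$ is below a small absolute constant and that $\Gamma=\diag(1+\epsilon_i)$. Let $\alpha=m/2$. For $t\le0$ and $z=2t/(1-2t)\in(-1,0]$,
\[
\E e^{t\norm h_2^2}=(1-2t)^{-\alpha}R(z),\qquad R(z)=\prod_{i=1}^m(1-\epsilon_iz)^{-1/2}\exp\Big(\frac{\mu_i^2z}{2(1-\epsilon_iz)}\Big).
\]
The function $R(z)=\sum_jr_jz^j$ is analytic for $\abs z<2$, and $r_0=1$. The linear term of $\log R$ is $\Delta z/2$. Bounding the remainder gives, for complex $\abs z\le1$,
\begin{equation}\label{eq:logR}
\abs{\log R(z)}\le\abs\Delta\abs z+(m\norm{\Gamma-I}^2+\norm\mu_2^2)\abs z^2\le\eta(\sqrt m\abs z+m\abs z^2).
\end{equation}

Let $V\sim\chi^2_m$, and let $(\alpha)_j$ be the rising factorial. The rescaled Laguerre polynomials $P_j(V)=(-1)^j\frac{j!}{(\alpha)_j}L_j^{(\alpha-1)}(V/2)$ are orthogonal, and their generating function gives
\[
\E P_j(V)^2=\frac{j!}{(\alpha)_j},\qquad\E P_j(V)e^{tV}=(1-2t)^{-\alpha}z^j.
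\]
The series $f=\sum_jr_jP_j$ converges in $L_2(\chi_m^2)$. By uniqueness of Laplace transforms, $f$ is the density of $\norm h_2^2$ with respect to $\chi_m^2$.

Let $\zeta$ be a rotation-invariant complex random variable with $\abs\zeta^2\sim\operatorname{Beta}(1,\alpha-1)$. Then $\E\abs\zeta^{2j}=j!/(\alpha)_j$, so
\[
\E(f(V)-1)^2=\sum_{j\ge1}r_j^2\frac{j!}{(\alpha)_j}=\E\abs{R(\zeta)-1}^2.
\]
By \eqref{eq:logR}, this is at most $\eta^2\E Y^2e^{2\eta Y}$, where $Y=\sqrt m\abs\zeta+m\abs\zeta^2$. Since $\P(m\abs\zeta^2>u)=(1-u/m)_+^{\alpha-1}\le e^{-u/4}$, the last expectation is bounded for small $\eta$. Hence $\E\abs{f(V)-1}\lesssim\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reverse}]
Let $q=2m$ and $\gamma=\theta/(2+\theta)$, so that $(1+\gamma)/(1-\gamma)=1+\theta$ and $\gamma\ge5\kappa$. Call a random matrix with $q$ columns \emph{$v$-invariant} if its law is unchanged under right multiplication by any orthogonal matrix that fixes $v$. These orthogonal matrices act transitively on each set $\{Q\in\R^{m\times q}:QQ^\top=I,\ Qv=z\}$. So if $Q,Q'$ are $v$-invariant and have orthonormal rows, they have the same conditional law given their product with $v$, and
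\begin{equation}\label{eq:invariant}
\operatorname{TV}(Q,Q')=\operatorname{TV}(Qv,Q'v).
\end{equation}

\paragraph{The input.} Form an orthogonal $q\times q$ matrix $O$ as follows. Its first $m$ rows are a uniformly random orthonormal basis of the span of the input vectors. Its last $m$ rows are an independently chosen uniformly random orthonormal basis of the orthogonal complement. Then $O$ is $v$-invariant. We claim that
\begin{equation}\label{eq:Ov}
Ov\overset d=g_0/\norm{g_0}_2,\qquad g_0\sim\N(0,\Lambda_0),\qquad\Lambda_0=\diag((1+\gamma)I_m,(1-\gamma)I_m).
\end{equation}
To check this, take $v=e_1$. The input matrix is $[h\ \ Z]$, where $h\sim\N(0,(1+\theta)I_m)$ and $Z$ is an independent $m\times(2m-1)$ standard Gaussian matrix. The projection of $v$ on the row span has squared norm
\[
h^\top(hh^\top+ZZ^\top)^{-1}h=\frac{t}{1+t},\qquad t=h^\top(ZZ^\top)^{-1}h.
\]
By the standard identity for inverse Wishart matrices, $\norm h_2^2/t$ is $\chi_m^2$ and is independent of $h$. So $t$, which is the ratio of the squared norms of the two halves of $Ov$, is $1+\theta$ times a ratio of independent $\chi^2_m$ variables. Given their norms, the two halves have independent uniform directions. This proves \eqref{eq:Ov}.

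\paragraph{The target.} Let $X\in\R^{m\times q}$ have independent rows with law $\N(0,(I+\kappa\,v\otimes v)^{-1})$. Write $X=G^{1/2}Q$, where $G=XX^\top$. The law of $G$ does not depend on $v$. For a standard Gaussian matrix, $Q$ is a uniform orthonormal frame independent of $G$. The density of $X$ with respect to the standard Gaussian law is proportional to $\exp(-\frac\kappa2\ip{GQv}{Qv})$. So, given $G$, the frame $Q$ is $v$-invariant, and $Qv$ is distributed as the first half of a unit vector $w\in\R^q$ with density proportional to
\begin{equation}\label{eq:target}
\exp\Big(-\frac q2\ip{Aw}{w}\Big),\qquad A=\diag(\kappa G/q,\,0).
\end{equation}

With probability at least $1-e^{-cm}$, we have $\norm G\le4q$, and hence $0\preceq A\preceq4\kappa I$. On this event there is a unique $a\in[1-4\kappa,1]$ for which
\[
\Lambda=(aI+A)^{-1}=\diag(\Lambda_1,a^{-1}I_m)
\]
has trace $q$. For small $\theta_0$, we have $\norm{\Lambda-I}\le4\kappa/(1-4\kappa)\le\gamma$. Since $w$ is a unit vector, replacing $A$ by $\Lambda^{-1}$ in \eqref{eq:target} does not change its law. By Lemma~\ref{lem:bingham}, given $G$,
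\begin{equation}\label{eq:Qv}
\operatorname{TV}(Qv,\ g_1/\norm g_2)\lesssim\gamma^2,\qquad g=(g_1,g_2)\sim\N(0,\Lambda).
\end{equation}

\paragraph{The algorithm.} Sample $G$ from its law, independently of the input, by simulating $X$ with $e_1$ in place of $v$. If $\norm G>4q$, return anything. Otherwise compute $\Lambda_1$, and put
\[
D=\frac{\Lambda_1-I}{\gamma},\qquad C_\pm=\Big(\frac{I\pm D}{2}\Big)^{1/2},\qquad U=\begin{pmatrix}C_+&C_-\\-C_-&C_+\end{pmatrix}.
\]
The square roots exist because $\norm D\le1$. They commute, so $U$ is orthogonal. Let $Q'$ consist of the first $m$ rows of $UO$, and return the rows of $G^{1/2}Q'$.

\paragraph{Comparison.} Fix $G$ with $\norm G\le4q$. The frame $Q'$ is $v$-invariant. By \eqref{eq:Ov}, $Q'v$ has the law of $g_1'/\norm{g'}_2$, where $g'=(g_1',g_2')$ is centered Gaussian with covariance
\[
U\Lambda_0U^\top=\begin{pmatrix}\Lambda_1&-\gamma E\\-\gamma E&I-\gamma D\end{pmatrix},\qquad E=(I-D^2)^{1/2}.
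\]
This matrix has the same upper left block and the same trace as $\Lambda$. In particular, $g_1'$ and $g_1$ have the same law, and $a\E\norm{g_2'}_2^2=a\E\norm{g_2}_2^2=m$.

Given $g_1$, the variable $a\norm{g_2}_2^2$ is $\chi_m^2$. Given $g_1'$, we have $\sqrt a\,g_2'\sim\N(\mu,\Gamma)$, where
\[
\mu=-\sqrt a\,\gamma E\Lambda_1^{-1}g_1',\qquad\Gamma=a(I-\gamma D-\gamma^2E\Lambda_1^{-1}E).
\]
Here $\norm{\Gamma-I}\lesssim\gamma$, and $\mu$ is a centered Gaussian vector whose covariance has norm $O(\gamma^2)$. Thus $\E\norm\mu_2^2\lesssim\gamma^2m$. The variable $\Delta=\tr\Gamma+\norm\mu_2^2-m$ has mean zero, because the traces agree, and it has variance $O(\gamma^4m)$. Applying Lemma~\ref{lem:chi} conditionally on $g_1'$ and averaging gives
\[
\operatorname{TV}\big((g_1,\norm{g_2}_2^2),\ (g_1',\norm{g_2'}_2^2)\big)\lesssim\gamma^2.
\]
The vectors $g_1/\norm g_2$ and $g_1'/\norm{g'}_2$ are the same function of these two pairs. With \eqref{eq:Qv} and \eqref{eq:invariant}, we conclude that $\operatorname{TV}(Q,Q')\lesssim\gamma^2$ given $G$. Averaging over $G$ completes the proof.
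\end{proof}

\section{Proof of the noise conversion lemma}\label{app:label}
\begin{proof}[Proof of Lemma~\ref{lem:label}]
Let $H_j$ be the monic Hermite polynomials for the standard Gaussian density $\phi$, and define
\[
R(w,y)=\sum_{j=0}^J\frac{\delta^j}{j!}H_{2j}(w)H_j(y).
\]
This function is even in $w$, and $\int R(w,y)\phi(y)\,dy=1$. For $W\sim\N(t,1)$ we have $\E H_{2j}(W)=t^{2j}$. Also $\phi(y-u)=\phi(y)\sum_{j\ge0}u^jH_j(y)/j!$. By orthogonality,
\begin{equation}\label{eq:signed}
\int\abs{\E R(W,y)\phi(y)-\phi(y-\delta t^2)}\,dy\le\Big(\sum_{j>J}\frac{\delta^{2j}}{j!}\Big)^{1/2}\le2^{-J}.
\end{equation}

So $R\phi$ is nearly the kernel we want, but it can be negative. Let $\bar R$ be $R$ clipped to $[0,2]$. Gaussian hypercontractivity gives $\norm{H_j}_{L_J}\le J^{j/2}\sqrt{j!}$. Under the standard Gaussian measure on $\R^2$, therefore,
\[
\norm{R-1}_{L_J}\le\sum_{j=1}^J\delta^jJ^{3j/2}\sqrt{\frac{(2j)!}{j!}}\le\sum_{j\ge1}(\sqrt2\,\delta J^2)^j\le\frac14.
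\]
Since $\abs{R-\bar R}^2\le\abs{R-1}^J$ pointwise, we get $\norm{R-\bar R}_{L_2}\le2^{-J}$. Put $\epsilon(w)=\int\abs{R-\bar R}(w,y)\phi(y)\,dy$. The density of $\N(t,1)$ with respect to $\N(0,1)$ has $L_2$ norm $e^{t^2/2}$, so Cauchy--Schwarz gives $\E\epsilon(W)\lesssim2^{-J}$.

On input $\abs w$, the algorithm draws $y\sim\N(0,1)$ and accepts it with probability $\bar R(\abs w,y)/2$. It returns $0$ after $3J$ failures. We have $\abs{\int\bar R(w,y)\phi(y)\,dy-1}\le\epsilon(w)$. If $\epsilon(w)\le1/2$, each attempt therefore succeeds with probability at least $1/4$, and the output law differs from the signed measure $R(w,y)\phi(y)\,dy$ by $O(\epsilon(w)+2^{-J})$ in variation norm. The same bound holds if $\epsilon(w)>1/2$, since that signed measure has norm at most $1+2\epsilon(w)$. Average over $W$ and use \eqref{eq:signed}.
\end{proof}

\section{Proof of the Poisson bounds}\label{app:poisson}
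\begin{proof}[Proof of Corollary~\ref{cor:poisson}]
Let $r=\norm{\beta^*}_2$, and let $\bar\mu$ be the average of $\ip{x_i}{\beta^*}^2$ over the first half of the sample. Bernstein's inequality gives $r^2/2\le\bar\mu\le2r^2$ with probability at least $1-2e^{-d}$. Given the $x_i$, the sum of the counts is Poisson, so $\abs{\bar y-\bar\mu}\le\bar\mu/2+O(d/n)$ with probability at least $1-2e^{-d}$. On these events $\bar y+d/n\approx r^2+d/n$, and Assumption~\ref{as:noise} holds with our choice of $\sigma$. Theorem~\ref{thm:upper}(a), applied to the second half, gives
\[
\norm{\bhat\otimes\bhat-B^*}_F\le2\norm{\Bhat-B^*}_F\lesssim\max\{r,\sqrt{d/n}\}\sqrt{d/n}.
\]
With $D=\dist(\bhat,\beta^*)$, the left side is at least $\norm{\bhat-\beta^*}_2\norm{\bhat+\beta^*}_2/\sqrt2\ge D\max\{r,D\}/\sqrt2$. Hence $D\lesssim\sqrt{d/n}$.

For the lower bound, let $d=s\log(ep/s)$. The sparse Varshamov--Gilbert bound gives at least $e^{cd}$ unit vectors $w\in\R^{p-1}$ that are $(s-1)$-sparse and pairwise at least $c$ apart. For $\epsilon\le1/2$, the signals $\beta_w=r(\sqrt{1-\epsilon^2},\epsilon w)$ are $cr\epsilon$-separated in $\dist$. The elementary inequality $2t^2\log t-t^2+1\lesssim(t-1)^2(1+\log_+t)$ for $t>0$ gives
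\[
\operatorname{KL}(\Poi(a^2)\,\|\,\Poi(b^2))\lesssim(a-b)^2(1+\log_+\abs{a/b}).
\]
Take $a=\ip x{\beta_w}$ and $b=\ip x{\beta_{w'}}$. Both are $\N(0,r^2)$, so $\log\abs{a/b}$ is bounded in $L_2$. By Cauchy--Schwarz, the divergence between the laws of the full samples is $O(nr^2\epsilon^2)$. Fano's inequality with $r\epsilon=c'\min\{r,\sqrt{d/n}\}$ proves the claim.
\end{proof}

The same packing shows that Theorem~\ref{thm:upper}(a) is optimal for Gaussian noise. With $\epsilon=1/2$, the matrices $\beta_w\otimes\beta_w$ are $cr^2$-separated in Frobenius norm, and the divergences are $O(nr^4/\sigma^2)$. Fano's inequality then applies with $r^2=c'\sigma\sqrt{d/n}$.

\end{document}
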